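\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\begin{document}

\title{How rare are rogue fluctuations in nonlinear chains?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The cost of a rogue fluctuation}
\institute{}
\maketitle

\begin{abstract}
Simulations by Kashyap and Sen suggest that rogue fluctuations (RF), or persistent hotspots of kinetic energy, are generic to strongly nonlinear chains. We study RF rigorously for the potential $\alpha r^2+\beta|r|^{2n}$. We prove that RF of every height and duration have positive density in and near equilibrium, at all times and with no ergodic hypothesis. At low temperature their density obeys an Arrhenius law. For $n\ge2$ we determine its activation energy up to constant factors, {\it uniformly in $\alpha$, $\beta$, the height $h$ and the duration}. This energy grows as the cube root of the duration and then saturates if and only if $\beta>0$. The saturation value is of order $h+\alpha\sqrt{h/\beta}$ for $n=2$ and $h+(\alpha^n/\beta)^{1/(n-1)}$ for $n\ge3$. The main tool is a dispersive estimate that holds for all solutions of small finite energy over arbitrarily long times.
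\keywords{Fermi-Pasta-Ulam-Tsingou system \and Rogue fluctuations \and Large deviations \and Dispersive estimates}
\end{abstract}

\section{Introduction}

Energy placed on a few particles of a harmonic chain spreads out. Nonlinear forces can hold it together as a solitary wave (SW), both in the integrable Toda lattice \cite{To81} and in chains of the Fermi-Pasta-Ulam-Tsingou (FPUT) type \cite{FW94}. One may therefore expect large fluctuations of energy to last longer in a nonlinear chain.

Han, Westley and Sen \cite{Ha14} saw such fluctuations in simulations of granular chains. Sites with unusually large kinetic energy are called hotspots (HS), and HS that persist are called rogue fluctuations (RF). Kashyap and Sen \cite{KS21} then found RF in the quasi-equilibrium phase of chains with potential $\alpha r^2+\beta r^{2n}$. Their count of HS hardly depended on the potential. Their count of RF grew linearly with $n$ and, apart from one window, fell exponentially with $\alpha$. They proposed that RF are generic to strongly nonlinear, non-integrable systems, and asked whether RF survive in equilibrium. The equilibrium distribution of kinetic energy at a single time is well understood \cite{Pr17}, but it carries no information on persistence. Rogue waves of the Peregrine type have been studied in weakly nonlinear FPUT chains \cite{Ch18}.

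The view that a rogue wave arises from the least unlikely initial state able to produce it was developed by Dematteis, Grafke and Vanden-Eijnden \cite{DGV18}. Large deviation theorems for wave heights are now known for weakly nonlinear Schr\"odinger and Korteweg-de Vries equations \cite{GGKS23,BG26}. Heydecker \cite{He26} proved a low temperature large deviation principle for a wave equation with Gibbs data, and Carati and Ponno \cite{CP18} found an Arrhenius law for the breaking of an FPUT chain. To use this approach for RF one must answer a deterministic question: {\it what is the least energy that can keep a hotspot alive for a given time?}

Energy thresholds have been studied for SWs \cite{FW94} and for breathers \cite{FKM97}. Dispersive decay is known for small summable data and forces of high enough degree \cite{MP10}. Our question concerns all solutions of finite energy, however, and includes the quartic chain, which has SWs of arbitrarily small energy. We answer it up to constant factors in Theorem~\ref{cost}. To our knowledge the lower bound in that theorem is new, as are the resulting laws for the density of RF.

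Sec.~2 describes the model. Sec.~3 contains the results: 3.1 treats HS, 3.2 and 3.3 determine the energy cost of a RF, 3.4 proves that RF have a positive density, and 3.5 relates the density to the cost. Sec.~4 compares the results with the simulations and states their limits.

\section{Model System and Definitions}

We consider unit masses with momenta $p_j$ and strains $r_j=x_{j+1}-x_j$, and
\begin{equation}
H=\sum_j\frac{p_j^2}{2}+\sum_jV(r_j),\qquad V(r)=\alpha r^2+\beta|r|^{2n}.
\end{equation}
Here $n>1$ is real, and $\alpha,\beta\ge0$ are not both zero. If $\beta=0$ we set $n=2$. The equations of motion are
\begin{equation}\label{eom}
\dot r_j=p_{j+1}-p_j,\qquad \dot p_j=V'(r_j)-V'(r_{j-1}).
\end{equation}
A chain of $N$ particles has free ends, and absent bonds count as zero strains. Its Gibbs measure $P\propto e^{-H/T}dr\,dp$ is a product measure and is invariant under the flow. On the infinite chain, data in $\ell^2$ give global solutions, because the vector field is locally Lipschitz and the conserved energy bounds the strains.

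Following \cite{KS21}, we record snapshots at intervals $\tau$ and call a site a HS if $p_j^2/2>h$. A {\it RF of duration $k$} is a sequence of contiguous HS in $k$ consecutive snapshots. Precisely, put
\begin{equation}
\Phi_i(t)=\max_{(j_m)}\ \min_{0\le m<k}|p_{j_m}(t+m\tau)|,
\end{equation}
where $j_0=i$ and $|j_{m+1}-j_m|\le1$. A RF starts at $(i,t)$ if $\Phi_i(t)>\sqrt{2h}$. We write $\rho_N(t)$ for the fraction of sites at which this happens. The {\it cost} of a RF is
\begin{equation}
\mathcal E_k(h)=\inf\{H:\ \ell^2\text{ solutions on }\mathbb Z\text{ with }\Phi_0(0)>\sqrt{2h}\}.
\end{equation}
It is nondecreasing in $h$ and $k$, and $\mathcal E_k(h)\ge h$.

The natural frequency $\Omega$ at height $h$, and the energy $E_0$ at which the two terms of $V$ are comparable, are given by
\begin{equation}
\Omega^2=\alpha+\beta^{1/n}h^{1-1/n},\qquad E_0=(\alpha^n/\beta)^{1/(n-1)} .
\end{equation}
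We also set
\begin{equation}
\sigma=\min\{1,(n-1)/2\},\qquad E_*=h^{1-\sigma}E_0^{\sigma},
\end{equation}
with $E_0=E_*=\infty$ when $\beta=0$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend on $n$ only.

\section{Results}

\subsection{Hotspots}

In equilibrium each $p_j$ is Gaussian with variance $T$, whatever the potential. The density of HS is therefore
\begin{equation}\label{hs}
\nu_1=\operatorname{erfc}\sqrt{h/T}.
\end{equation}
The threshold in \cite{KS21} lies six standard deviations above the mean kinetic energy. In equilibrium this means $h=(\frac12+3\sqrt2)T$, so $\nu_1\approx2\times10^{-3}$ for all $\alpha$, $\beta$, $n$ and $T$. This elementary fact agrees with the insensitivity reported there. The potential matters only when a HS is required to persist.

\subsection{Rogue Fluctuations and Their Cost}

Our main result is the following. The condition on $\tau$ says that the snapshots resolve the motion of a pulse.

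\begin{theorem}\label{cost}
For each $n>1$ there is $\theta_n>0$ such that the following holds for all $\alpha,\beta$, all $h>0$, $k\ge1$ and $0<\tau\le\theta_n/\Omega$. If $n\ge2$, then
\begin{equation}\label{main}
\mathcal E_k(h)\asymp\min\left\{h\,(1+k\tau\Omega)^{1/3},\ h+E_*\right\}.
\end{equation}
If $1<n<2$, the lower bound in \eqref{main} holds, and $\mathcal E_k(h)\lesssim h+E_*$. Hence $\sup_k\mathcal E_k(h)\asymp h+E_*$ for every $n>1$.
\end{theorem}

We prove the upper bounds here and the lower bound in Sec.~\ref{lower}.

\paragraph{Solitary waves.}
Let $\beta>0$. The existence of SWs is due to Friesecke and Wattis \cite{FW94}. We need bounds that are uniform in the parameters, so we give a short construction along the lines of \cite{He10,SK12}.

Let $\mathcal AW(x)=\int_{x-1/2}^{x+1/2}W$. Fix $s>0$, put $c^2=2\alpha+s$, and define on $L^2(\mathbb R)$
\[
B(W)=c^2\|W\|_2^2-2\alpha\|\mathcal AW\|_2^2\ \ge\ s\|W\|_2^2,\qquad
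Q=\sup_{W\ne0}\frac{\int|\mathcal AW|^{2n}}{B(W)^n}.
\]
By the Riesz rearrangement inequality we may take a maximizing sequence that is nonnegative, even and nonincreasing in $|x|$, with $B=1$. Along it $\mathcal AW\le C\min(1,|x|^{-1/2})$. Weak convergence of a subsequence gives pointwise convergence of $\mathcal AW$. Dominated convergence and the weak lower semicontinuity of $B$ then give a maximizer of the same shape. A positive multiple $W$ of it satisfies
\begin{equation}\label{tw}
c^2W=\mathcal AV'(U),\qquad U=\mathcal AW.
\end{equation}
Thus $p_j=-cW(j-ct)$, $r_j=U(j+\frac12-ct)$ is an $\ell^2$ solution of \eqref{eom}.

Multiplying \eqref{tw} by $W$ and integrating gives $B(W)=2n\beta\int U^{2n}$. It follows that $B(W)=(2n\beta Q)^{-1/(n-1)}$. It also follows that $s\|U\|_2^2\le2n\beta U(0)^{2n-2}\|U\|_2^2$, that is,
\begin{equation}\label{peak}
\tfrac12c^2U(0)^2\ge h_s:=\tfrac12c^2\left(\frac{s}{2n\beta}\right)^{1/(n-1)}.
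\end{equation}
Since $V'(U)$ is even and nonnegative, \eqref{tw} gives $W(\frac12)\ge\frac12W(0)\ge\frac12U(0)$. So the particle nearest to $ct$ always has kinetic energy at least $h_s/4$. If $h_s>4h$ and $c\tau\le1$, the wave is a RF of every duration.

Averaging its energy over a time $1/c$ gives
\[
H=\tfrac12c^2\|W\|_2^2+\int V(U)\le c^2\|W\|_2^2\le c^2B(W)/s ,
\]
because $2\int V(U)\le\int UV'(U)=c^2\|W\|_2^2$. Fix a smooth, compactly supported $\phi$ equal to 1 on $[-1,1]$, and test $Q$ with $\phi(x/w)$, where $w=c/\sqrt s\ge1$. The Fourier symbol of $1-\mathcal A^2$ is at most $\xi^2/12$. The test function therefore has $B\lesssim sw+c^2/w=2sw$, and $Q\gtrsim w(sw)^{-n}$. This yields
\begin{equation}
H\lesssim h_s\,c/\sqrt s .
\end{equation}
We choose $s$ as follows, with $C=C(n)$ large enough that $h_s>4h$:
\[
\begin{array}{llll}
h\ge E_0:\quad & s=C\beta^{1/n}h^{1-1/n},\quad & h_s\asymp h,\quad & H\lesssim h;\\
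h<E_0: & s=C\alpha(h/E_0)^{n-1},\quad & h_s\asymp h, & H\lesssim h(E_0/h)^{(n-1)/2};\\
h<E_0: & s=C\alpha, & h_s\asymp E_0,\quad & H\lesssim E_0 .
\end{array}
\]
In each case $c\lesssim\Omega$, so $c\tau\le1$ for a small enough $\theta_n\le\frac12$. We conclude that $\mathcal E_k(h)\lesssim h+E_*$.

This proves Theorem~\ref{cost} when $h\ge E_0$, since then $E_*\le h$. For the rest of its proof we take $h<E_0$ and rescale length and time so that
\begin{equation}\label{units}
V'(r)=r+f(r),\qquad f(r)=|r|^{2n-2}r .
\end{equation}
In these units $\Omega\asymp1$, $\tau\le1$, $h\lesssim1$ and $h+E_*\asymp h^{1-\sigma}$. If $\beta=0$ we have $f=0$ instead, and no smallness condition below is needed.

\paragraph{Long acoustic pulses.}
Let $n\ge2$. We use a long wave energy estimate of a familiar kind \cite{SW00}. Put $a=2\sqrt{2h}$, and let $w\ge1$ satisfy $a^{n-1}w\le1$. Let $u=(r,p)$ be the solution that agrees at $t=0$ with
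\[
\bar r_j=-a\,\phi\big((j+\tfrac12-t)/w\big),\qquad \bar p_j=a\,\phi\big((j-t)/w\big).
\]
Then $\|u\|_2^2\le2H\lesssim a^2w$. With $\nabla$ the forward difference, set
\[
Y=\sum_j\left[(\nabla^2p)_j^2+V''(r_j)(\nabla^2r)_j^2\right].
\]
Initially $Y\le C_0a^2w^{-3}$. As long as $Y\le2C_0a^2w^{-3}$, the inequalities $\|\nabla u\|_2^2\le\|u\|_2\|\nabla^2u\|_2$ and $\|u\|_\infty^2\le2\|u\|_2\|\nabla u\|_2$ give
\[
\|\nabla u\|_2\lesssim aw^{-1/2},\qquad\|u\|_\infty\lesssim a,\qquad\|\nabla u\|_\infty\lesssim a/w .
\]
From \eqref{eom}, with $J=\nabla^2f(r)-f'(r)\nabla^2r$,
\[
\dot Y=-2\langle\nabla^3p,J\rangle+\sum_jf''(r_j)(\nabla p)_j(\nabla^2r)_j^2 .
\]
Now $(\nabla J)_j=(\nabla^3f(r))_j-f'(r_j)(\nabla^3r)_j-(\nabla f'(r))_j(\nabla^2r)_{j+1}$. Expanding $f$ to second order about $r_j$ gives
\[
\|\nabla J\|_2\lesssim a^{2n-3}\|\nabla r\|_\infty\|\nabla^2r\|_2+a^{2n-4}\|\nabla r\|_\infty^2\|\nabla r\|_2\lesssim a^{2n-1}w^{-5/2}.
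\]
After a summation by parts, $|\dot Y|\lesssim a^{2n}w^{-4}\le a^2w^{-6}$. The bounds therefore hold for $0\le t\le\delta w^3$, with $\delta=\delta(n)$ small.

The profile $\bar u=(\bar r,\bar p)$ solves the linear equations up to an error $O(aw^{-5/2})$ in $\ell^2$, and $\|\nabla f(r)\|_2$ obeys the same bound. The linear flow is unitary, so $\|u-\bar u\|_2\lesssim\delta aw^{1/2}$, and hence $\|u-\bar u\|_\infty^2\lesssim\delta a^2$. For small $\delta$ we obtain
\begin{equation}\label{strip}
p_j(t)>\sqrt{2h}\qquad\text{for }|j-t|\le w,\quad 0\le t\le\delta w^3 .
\end{equation}
Take $w=\max\{1,(k\tau/\delta)^{1/3}\}$. If $a^{n-1}w\le1$, this pulse shows that $\mathcal E_k\lesssim hw$. Otherwise $hw\gtrsim h^{(3-n)/2}\gtrsim h^{1-\sigma}$, and the SW gives the same bound. The upper bounds in Theorem~\ref{cost} are proved.

\paragraph{Steep potentials.}
The SWs also show that persistence costs nothing extra in the limit of large $n$.

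\begin{proposition}\label{steep}
Let $\alpha=0$ and fix $\beta,h,k,\tau$ with $\tau\sqrt{2h}<1$. Then $\mathcal E_k(h)\to h$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Testing $Q$ with the indicator of $[-\frac12,\frac12]$ gives $Q\ge s^{-n}/(n+\frac12)$. Put $\epsilon_n=(n+\frac12)^{1/(n-1)}-1$, which tends to zero. Then $s\|W\|_2^2=B(W)\le2h_s(1+\epsilon_n)$ and
\[
H=\tfrac12(1+\tfrac1n)B(W)\le(1+\tfrac1n)(1+\epsilon_n)h_s .
\]
By \eqref{peak}, $\int_{-1/2}^{1/2}(W-U(0))^2\le\|W\|_2^2-U(0)^2\le\epsilon_nU(0)^2$. Fix a small $\delta>0$. The part of $[-\frac12,\frac12]$ on which $W<(1-\delta)U(0)$ has measure at most $\epsilon_n/\delta^2$. Once $k\epsilon_n<\delta^2$, some translate of the wave thus gives the nearest particle a kinetic energy of at least $(1-\delta)^2h_s$ in all $k$ snapshots. Choose $s$ so that $h_s=h/(1-2\delta)^2$. Then $c^2=s\to2h_s$, so $c\tau<1$ for small $\delta$ and large $n$. Let $n\to\infty$ and then $\delta\to0$. \qed
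\end{proof}

\subsection{Role of Harmonic Forces}\label{lower}

We now show that no solution does much better than these examples. In the units \eqref{units}, interlace the variables as $u_{2j}=p_j$, $u_{2j+1}=r_j$, and put $F_{2j}=0$, $F_{2j+1}=f(r_j)$. Then \eqref{eom} reads
\begin{equation}\label{scalar}
\dot u=i\omega(u+F),
\end{equation}
where $\omega$ is the Fourier multiplier $2\sin\xi$. For a time $D\ge1$ define
\[
M=\sqrt{2H}\ \ge\ \sup_t\|u(t)\|_2,\qquad g=\frac1{MD}\int_0^D\|F(t)\|_2\,dt .
\]
We shall bound the height of a RF in terms of $g$, and then bound $g$.

Fix a smooth even $\psi\ge0$, supported in $\frac12\le|x|\le2$, with $\sum_\mu\psi(x/\mu)=1$ for $x\ne0$. Here $\mu$ runs over the powers of 2. Since $|\omega''|=|\omega|$, van der Corput's lemma \cite{St93} gives
\begin{equation}\label{vdc}
\Big|\int A(\xi)e^{i(j\xi+t\omega)}d\xi\Big|\lesssim(\mu|t|)^{-1/2}\big(\|A\|_\infty+\|A'\|_1\big)
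\end{equation}
for amplitudes $A$ supported where $\mu/4\le|\omega|\le4\mu$.

Adding up separate estimates for the scales $\mu$ would lose a logarithm. The following counting lemma removes this loss.

\begin{lemma}\label{pairs}
Let $t_1,\dots,t_K$ be real numbers at least 1 apart, and let $y_1,\dots,y_K$ be arbitrary real numbers. For every $z>0$,
\[
\sum_{m,l:\ z\le|t_m-t_l||y_m-y_l|<2z}\frac1{|t_m-t_l|}\lesssim K .
\]
\end{lemma}

\begin{proof}
Let $S(s,\ell)=\sum_{m,l}s^{-1}e^{-|t_m-t_l|/s}e^{-|y_m-y_l|/\ell}$. By Fourier inversion,
\[
S(s,\ell)=\frac1{\pi^2}\iint\frac1{1+s^2\xi^2}\,\frac{\ell}{1+\ell^2\zeta^2}\,\Big|\sum_me^{i(\xi t_m+\zeta y_m)}\Big|^2d\xi\,d\zeta ,
\]
so $S$ is nonincreasing in $s$. With $s_i=2^i$ and $\ell_i=2^{-i}z$,
\begin{align*}
\sum_{i\ge0}\big[S(s_i,\ell_i)-S(s_i,\ell_{i+1})\big]
&\le\sum_{i\ge0}\big[S(s_i,\ell_i)-S(s_{i+1},\ell_{i+1})\big]\\
&\le S(1,z)\lesssim K .
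\end{align*}
Every pair $(m,l)$ contributes a nonnegative amount to every bracket on the left. For a pair in the statement, choose $i$ with $s_i\le|t_m-t_l|<2s_i$. Then $x=|y_m-y_l|/\ell_i$ lies in $(\frac12,2)$. The pair contributes at least $s_i^{-1}e^{-2}(e^{-x}-e^{-2x})\gtrsim|t_m-t_l|^{-1}$. \qed
\end{proof}

\begin{lemma}\label{height}
Let $t_m=m\tau'$ for $0\le m\le K$, where $K\ge1$ and $1\le\tau'\le2$, and let $D=t_K$. Then
\[
\min_m\|u(t_m)\|_\infty^4\lesssim M^4\big(D^{-2/3}+g\big).
\]
\end{lemma}

\begin{proof}
We use only \eqref{scalar} and $\|u\|_2\le M$, so we may normalize $M=1$. Put $\gamma=D^{-2/3}+2g$. We may assume $\gamma\le1$.

{\it Step 1: removing bursts of the force.} Let $X_m=\int_0^{t_m}\|F\|_2\,dt-\gamma t_m$. Then $X_0=0$ and $X_K\le-\gamma D/2$, while each step lowers $X$ by at most $\gamma\tau'$. So the set $G$ of indices at which $X$ equals its running minimum has at least $K/2$ elements. For $l<m$ in $G$ we have $\int_{t_l}^{t_m}\|F\|_2\,dt\le\gamma(t_m-t_l)$.

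Let $v(t)$ interpolate linearly between the values $e^{-it_m\omega}u(t_m)$, $m\in G$, and be constant before the first and after the last of these times. By Duhamel's formula, $\|v\|_2\le1$ and $\dot v=i\omega\tilde F$ with $\|\tilde F(t)\|_2\le\gamma$ almost everywhere.

{\it Step 2: reduction to a kernel.} Let $\chi=\chi_0(\omega/\sqrt\gamma)$, where $0\le\chi_0\le1$ is smooth and even, vanishes on $[-1,1]$ and equals 1 outside $[-2,2]$. The support of $1-\chi$ has measure $O(\sqrt\gamma)$, so $\|(1-\chi)u\|_\infty\lesssim\gamma^{1/4}$. It therefore suffices to prove, for arbitrary sites $j_m$, that
\begin{equation}\label{goal}
\Sigma:=\sum_{m\in G}|(\chi u(t_m))_{j_m}|\lesssim K\gamma^{1/4}.
\end{equation}
Take $0\le\eta(t)\le1$ equal to 1 on $[0,D]$ and supported in $[-D,2D]$, with $|\dot\eta|\le1/D$. Put $\lambda=\gamma|\omega|$ and
\[
Z=\mathbf 1_{|\omega|\ge\sqrt\gamma}\,\big[\eta v+\lambda^{-1}\partial_t(\eta v)\big].
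\]
At these frequencies $\lambda\ge\gamma^{3/2}\ge1/D$. Hence $\|Z(t)\|_2\le3$ and $\int\|Z\|_2^2\,dt\lesssim K$. For $m\in G$,
\[
\chi u(t_m)=e^{it_m\omega}\int_{-\infty}^{t_m}\chi\lambda e^{-\lambda(t_m-s)}Z(s)\,ds .
\]
Insert this in $\Sigma$, replace the absolute values by signs, and apply the Cauchy-Schwarz inequality in $(s,\xi)$. The result is
\[
\Sigma^2\lesssim K\sum_{m,l\in G}|\Gamma(j_m-j_l,t_m-t_l)|,\qquad
\Gamma(j,t)=\int_{-\pi}^{\pi}\chi^2\lambda e^{-\lambda|t|}e^{i(j\xi+t\omega)}d\xi .
\]
We must show that the double sum is $O(K\sqrt\gamma)$.

{\it Step 3: the kernel.} Insert the factors $\psi(\omega/\mu)$, where $\sqrt\gamma/2\le\mu\le2$. Below, $\kappa$ denotes small positive absolute constants. By \eqref{vdc}, the terms with $\mu\ge\frac14$ are $O(\gamma(1+|t|)^{-1/2}e^{-\kappa\gamma|t|})$. Their double sum is $O(K\sqrt\gamma)$.

Each remaining term has a part near $\xi=0$ and a part near $\xi=\pi$. The substitution $\xi\mapsto\pi-\xi$ exchanges these parts, up to a sign and the change $j\mapsto-j$. So we treat only the part $\Gamma_\mu$ near 0. Its amplitude is supported where $|\xi|\asymp\mu$, and its derivative of order $q\le2$ is $O(\gamma\mu^{1-q}e^{-\kappa\gamma\mu|t|})$. Its phase has derivative $y-2t(1-\cos\xi)$, where $y=j+2t$.

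Suppose first that $|y|$ lies outside $[C^{-1}\mu^2|t|,C\mu^2|t|]$, with $C$ large. Then the phase derivative has size $\gtrsim\mu^2|t|$, and the next two derivatives are $O(\mu|t|)$ and $O(|t|)$. The trivial bound and two integrations by parts give
\[
|\Gamma_\mu|\lesssim\gamma\mu^2(1+\mu^3|t|)^{-2},
\]
which also holds when $t=0$. The double sum of this bound is $O(K\gamma/\mu)$, and the sum over $\mu$ is $O(K\sqrt\gamma)$.

Otherwise $t\ne0$ and $\mu\asymp|y/t|^{1/2}$, which allows only boundedly many $\mu$ for each pair. Put $\zeta=\gamma^2|yt|\asymp(\gamma\mu|t|)^2$. By \eqref{vdc},
\[
|\Gamma_\mu|\lesssim\gamma\mu(\mu|t|)^{-1/2}e^{-\kappa\gamma\mu|t|}\lesssim\frac{\sqrt\gamma}{|t|}\,\zeta^{1/4}e^{-\kappa\sqrt\zeta}.
\]
Apply Lemma~\ref{pairs} with $y_m=j_m+2t_m$ in each dyadic range of $\zeta$. Since $\zeta^{1/4}e^{-\kappa\sqrt\zeta}$ is summable over dyadic $\zeta$, these terms also total $O(K\sqrt\gamma)$. This proves \eqref{goal}. \qed
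\end{proof}

To bound $g$ we use Strichartz estimates on time intervals that depend on the frequency, an idea familiar from \cite{KT03}.

\begin{lemma}\label{force}
If $M\le1$ and $D\ge1$, then $g\lesssim\big[M^4(D^{-2/3}+g)\big]^\sigma$.
\end{lemma}

\begin{proof}
For dyadic $\mu$ with $D^{-1/3}\le\mu\le2$, put $u_\mu=\psi(\omega/\mu)u$ and $F_\mu=\psi(\omega/\mu)F$. Let $u_{\rm low}=u-\sum_\mu u_\mu$ and
\[
b(t)^2=\|u_{\rm low}\|_\infty^2+\sum_\mu\|u_\mu\|_\infty^2 .
\]
We claim that
\begin{equation}\label{b4}
\frac1D\int_0^Db^4\,dt\lesssim M^4\big(D^{-2/3}+g\big).
\end{equation}
The low part obeys this bound, because $\|u_{\rm low}\|_\infty\lesssim D^{-1/6}M$. For the other parts, \eqref{vdc}, the $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality give the Strichartz estimate (cf.\ \cite{KPV91}) on any interval $I=[s,s']$:
\begin{equation}\label{str}
\int_I\|u_\mu\|_\infty^4\,dt\lesssim\mu^{-1}\Big(\|u_\mu(s)\|_2+\int_I\|\omega F_\mu\|_2\,dt\Big)^4 .
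\end{equation}

Let $a_\mu(t)=\|u_\mu(t)\|_2+\epsilon$ with $\epsilon>0$. Cut $[0,D]$ into successive intervals $I=[s,s']$ with $\int_I\|\omega F_\mu\|_2\,dt=a_\mu(s)/2$, the last one possibly having a smaller integral. There are finitely many, and $a_\mu\asymp a_\mu(s)$ on each. By \eqref{str},
\[
\int_I\|u_\mu\|_\infty^4a_\mu^{-2}\,dt\lesssim\mu^{-1}a_\mu(s)^2 .
\]
Since $\|\omega F_\mu\|_2\le2\mu\|F_\mu\|_2$, the right side is $\lesssim\int_Ia_\mu\|F_\mu\|_2\,dt$ on every interval but the last. Hence
\[
\int_0^D\|u_\mu\|_\infty^4a_\mu^{-2}\,dt\lesssim\mu^{-1}(M+\epsilon)^2+\int_0^Da_\mu\|F_\mu\|_2\,dt .
\]
By Cauchy-Schwarz, $(\sum\|u_\mu\|_\infty^2)^2\le(\sum a_\mu^2)\sum\|u_\mu\|_\infty^4a_\mu^{-2}$. Also $\sum\|u_\mu\|_2^2\le M^2$, $\sum\|F_\mu\|_2^2\le\|F\|_2^2$ and $\sum\mu^{-1}\lesssim D^{1/3}$. Summing over $\mu$ and letting $\epsilon\to0$ proves \eqref{b4}.

For $1<q<\infty$, the Littlewood-Paley inequality states that
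\[
\|u\|_q\le C_q\Big\|\Big(|u_{\rm low}|^2+\sum_\mu|u_\mu|^2\Big)^{1/2}\Big\|_q .
\]
It holds uniformly in $D$ by the Marcinkiewicz multiplier theorem \cite{EG77}, because signed sums of such dyadic cutoffs are bounded and have derivative $O(1/|\sin\xi|)$. For $q>2$ it gives $\|u\|_q^q\lesssim b^{q-2}M^2$. Since $\|u\|_\infty\le1$, we have $|F|\le|u|^{1+4\sigma}$. Taking $q=2+8\sigma$ gives $\|F\|_2\lesssim Mb^{4\sigma}$. Jensen's inequality and \eqref{b4} finish the proof. \qed
\end{proof}

\paragraph{Completion of the proof of Theorem~\ref{cost}.}
Consider a solution with a RF of duration $k$. If $(k-1)\tau<2$, the bound $H\ge h$ suffices. Otherwise choose a multiple $\tau'\in[1,2]$ of $\tau$ and put $K=\lfloor(k-1)\tau/\tau'\rfloor$. Then $D=K\tau'\asymp1+k\tau$, and Lemma~\ref{height} gives
\[
h^2\lesssim M^4\big(D^{-2/3}+g\big).
\]
If $g\le D^{-2/3}$, as is always the case when $\beta=0$, then $H\gtrsim hD^{1/3}$.

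Suppose that $g>D^{-2/3}$, so that $M^4g\gtrsim h^2$. If $M>1$, then $H\gtrsim1\gtrsim h^{1-\sigma}$. If $M\le1$, Lemma~\ref{force} gives $g\lesssim(M^4g)^\sigma$, and so
\[
M^4\gtrsim(M^4g)^{1-\sigma}\gtrsim h^{2(1-\sigma)}.
\]
In both cases $H\gtrsim h^{1-\sigma}\asymp h+E_*$. \qed

\begin{remark}
In \cite{KS21} a RF is measured by the number of its contiguous HS. For $n\ge2$, the cost of a connected cluster of at least $m$ HS is
\[
\asymp\min\{h(1+m\tau\Omega)^{1/4},\ h+E_*\}.
\]
For the upper bound, the strip \eqref{strip} contains at least $\delta w^4/\tau$ HS, and we argue as before. For the lower bound, a cluster spanning $k$ snapshots has at least $m/k$ HS in one of them. Thus $H\ge\max\{hm/k,\mathcal E_k\}$, and $\max\{m/k,(k\tau\Omega)^{1/3}\}\ge(m\tau\Omega)^{1/4}$.
\end{remark}

\subsection{Role of Initial Conditions}

We return to long chains at positive temperature. From now on $V$, $h$, $k$ and $\tau$ are fixed and arbitrary, and constants may depend on them.

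\begin{theorem}\label{density}
For every $T>0$ there is a number $\nu_k(h,T)>0$ with the following property. For each $\epsilon>0$ there is $c>0$ such that, for all large $N$ and every law $P'$ of the initial data,
\begin{equation}\label{entropy}
\sup_{t\in\mathbb R}P'\big(|\rho_N(t)-\nu_k|>\epsilon\big)\le\frac{S(P'|P)+\log2}{cN},
\end{equation}
where $S(P'|P)=\int\log(dP'/dP)\,dP'$ is the relative entropy.
\end{theorem}

Thus RF exist in equilibrium. They have the same density, at every time, for all initial laws with $S=o(N)$. Taking $\epsilon=\nu_k/2$ shows that they also persist when $S/N$ is small but positive, whether or not the chain ever thermalizes.

The proof uses a finite propagation estimate of the type found in \cite{MPPT78}. Let $d=n$ if $\beta>0$ and $d=1$ otherwise. For large $R$ put $L=\lceil R^{d-1/2}\rceil$. The {\it window} of site $i$ consists of the momenta with $|j-i|\le L$ and the strains between them. Call a solution {\it quiet} at $i$ if $|r_j(t)|\le R$ for $|j-i|\le L+1$ and $0\le t\le k\tau$. Any solution with total energy at most $V(R)$ is quiet.

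\begin{lemma}\label{local}
(a) There is $\eta_R$, tending to 0 as $R\to\infty$, with the following property. If two solutions are quiet at $i$, and their initial data differ by at most $e^{-L}$ in each coordinate of the window, then their values of $\Phi_i(0)$ differ by at most $\eta_R$. The two chains may have different lengths.

(b) For $T\le T_0$ we have $P(\text{not quiet at }i)\le CLe^{-V(R)/2T}$, where $C$ is independent of $N$, $R$ and $T$.
\end{lemma}

\begin{proof}
(a) Let $\Lambda=1+\max_{|r|\le R}V''$, so that $\sqrt\Lambda=O(R^{d-1})$. Let $\Delta(t)$ be the largest of the weighted differences $e^{-|j-i|}|\delta p_j|$ and $e^{-|j-i|}\sqrt\Lambda\,|\delta r_j|$ in the window. The outside acts only through the two adjacent strains. So \eqref{eom} gives
\[
\Delta(t)\le\sqrt\Lambda\,e^{-L}+\int_0^t\big(4\sqrt\Lambda\,\Delta+2\Lambda Re^{-L}\big)\,dt' .
\]
By Gronwall's inequality, $\Delta\le C\Lambda R\exp(4k\tau\sqrt\Lambda-L)$, which tends to 0. The values of $\Phi_i(0)$ differ by at most $e^k\sup\Delta$.

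(b) Put $X=V(r_j)/2T$ and $Z_T=\int e^{-V/T}dr$. On $[0,k\tau]$ we have $\sup e^X\le e^{X(0)}+\int|\dot X|e^Xdt$. Use the invariance of $P$, the independence of momenta and strains, and $\int|V'|e^{-V/2T}dr=4T$. The mean of $\sup e^X$ is then at most $(Z_{2T}+C\sqrt T)/Z_T$. This is bounded, since $Z_{2T}\le2Z_T$ by convexity and $Z_T\ge c\sqrt T$. Markov's inequality and a sum over $j$ give the claim. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{density}.}
Integrating the time derivative of $|r_j|^{d+1}$, and using $2|r|^d|p|\le|r|^{2d}+p^2$, gives
\[
\sum_j\sup_{0\le t\le k\tau}|r_j(t)|^{d+1}\le C(N+H).
\]
Under $P$ we have $H\le CN$ except with probability exponentially small in $N$. On that event the fraction of sites that are not quiet is at most $CL/R^{d+1}$, which tends to 0 as $R\to\infty$.

Let $\Psi_i$ be the value of $\Phi_i(0)$ obtained by evolving the window alone, as a chain of $2L+1$ particles. Put $\nu^{(L)}=P(\Psi_i>\sqrt{2h})$. Call $i$ doubtful if its window has energy above $V(R)$, or if $|\Psi_i-\sqrt{2h}|\le\eta_R$. The window is itself in its Gibbs state, so $\Psi_i$ equals one of $k^2$ variables $|p_j(m\tau)|$, each the modulus of a Gaussian of variance $T$. Hence $i$ is doubtful with probability at most $CL/V(R)+C\eta_R$, which tends to 0. At a quiet site that is not doubtful, Lemma~\ref{local}(a) shows that a RF starts exactly when $\Psi_i>\sqrt{2h}$.

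Disjoint windows are independent. Apply Hoeffding's inequality, in each residue class modulo $2L+1$, to the doubtful sites and to the sites with $\Psi_i>\sqrt{2h}$. The $2L$ end sites are negligible. For each $\epsilon>0$ and every sufficiently large $R$, we obtain $c>0$ such that $P(|\rho_N(0)-\nu^{(L)}|>\epsilon)\le e^{-cN}$ for large $N$. Comparing two values of $L$ shows that $\nu^{(L)}$ is a Cauchy sequence. Let $\nu_k$ be its limit. By invariance, and with a new $c$,
\[
P(|\rho_N(t)-\nu_k|>\epsilon)\le e^{-cN}\qquad\text{for all }t .
\]
The entropy inequality $P'(E)\log(1/P(E))\le S(P'|P)+\log2$ \cite{KL99} now gives \eqref{entropy}.

It remains to show that $\nu_k>0$. Note that $\nu_k$ is the limiting probability of a RF at the center of a long chain. The uniform translation $r_j=0$, $p_j=2\sqrt{2h}$ is a quiet solution. The window data lie within $e^{-L}$ of it with probability at least $e^{-CL^2}$. By Lemma~\ref{local}, for large $R$,
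\[
\nu_k\ge e^{-CL^2}-CLe^{-V(R)/2T}.
\]
This is positive, because $L^2=O(R^{2d-1})=o(V(R))$. \qed

\subsection{The RF in the Equilibrium Phase}

The cost is the activation energy of a RF in the thermodynamic limit.

\begin{theorem}\label{arrhenius}
As $T\to0$,
\begin{align*}
\lim_{h'\uparrow h}\mathcal E_k(h')&\le\liminf\,[-T\log\nu_k(h,T)]\\
&\le\limsup\,[-T\log\nu_k(h,T)]\le\mathcal E_k(h).
\end{align*}
In particular, $-T\log\nu_k\to\mathcal E_k(h)$ for all but countably many $h$.
\end{theorem}

\begin{proof}
The cost is finite. Indeed, the uniform translation restricted to a large window has energy $O(L)\le V(R)$, and it produces a RF by Lemma~\ref{local}(a).

Take an $\ell^2$ solution of energy $E$ with $\Phi_0(0)>\sqrt{2h}$. Fix $R$ with $V(R)>2E+2$ and $\eta_R<\Phi_0(0)-\sqrt{2h}$. By Laplace's method in the finitely many window variables, the window data lie within $e^{-L}$ of this solution with probability at least $e^{-(E+o(1))/T}$. Lemma~\ref{local} gives
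\[
\nu_k\ge e^{-(E+o(1))/T}-CLe^{-(E+1)/T},
\]
which proves the last inequality.

Now let $h'<h$. Fix $R$ with $V(R)>2\mathcal E_k(h)$ and $\eta_R<\sqrt{2h}-\sqrt{2h'}$. Suppose that a RF starts at a quiet site whose window has energy below $\mathcal E_k(h')$. Extend the window data by zero to $\mathbb Z$. The resulting solution is quiet, so it has a RF of height $h'$ by Lemma~\ref{local}(a). This contradicts the definition of $\mathcal E_k(h')$. Laplace's method and Lemma~\ref{local}(b) therefore give
\[
\nu_k\le e^{-(\mathcal E_k(h')+o(1))/T}+CLe^{-V(R)/2T}.
\]
Let $T\to0$ and then $h'\uparrow h$. Finally, a monotone function has at most countably many jumps. \qed
\end{proof}

The bounds in Theorem~\ref{cost} are continuous in $h$, so they apply to $-T\log\nu_k$ for every $h$. Let $\tau\Omega\le\theta_n$, take $k$ large enough, and then take $T$ small enough. We obtain
\begin{equation}\label{laws}
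-T\log\nu_k\asymp
\begin{cases}
h\,(k\tau\sqrt\alpha)^{1/3}, & \beta=0,\\
h, & \alpha=0,\\
h+\alpha^{n/2}\beta^{-1/2}h^{(3-n)/2}, & \beta>0,\ 1<n\le3,\\
h+(\alpha^n/\beta)^{1/(n-1)}, & \beta>0,\ n\ge3 .
\end{cases}
\end{equation}

\section{Summary and Conclusions}

We have proved that RF occur with positive density in equilibrium, for every potential in the family and at every temperature. This answers the second closing question of \cite{KS21}. The harmonic chain has RF too, so their mere occurrence does not signal nonlinearity. What does signal it is a cost that stays bounded as the duration grows. Non-integrability is not needed for this: a sufficiently tall Toda soliton \cite{To81} also has finite energy and, for small $\tau$, is a RF of every duration.

The results bear on each trend seen in \cite{KS21}. For the quartic chain, \eqref{laws} shows that the density of long RF falls exponentially in $\alpha$, with a rate of order $\sqrt{h/\beta}/T$. For $n\ge3$ the exponent grows instead as $\alpha^{n/(n-1)}$. By Proposition~\ref{steep}, the activation energy of a RF tends to that of a single HS as $n\to\infty$. On the other hand $\nu_k\le\nu_1$, and \eqref{hs} does not involve $n$, so growth that is linear in $n$ must saturate. Equation \eqref{laws} also covers the exponents $1.3<n<2$ left open in \cite{KS21}, for two-sided potentials.

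These statements have limits. Equation \eqref{laws} concerns long RF at thresholds far above $T$, whereas the simulations count short RF at a moderate threshold. We do not derive the fitted constants. Estimates up to constant factors also cannot resolve the window of $\alpha$ in which the simulated count rises. Finally, initial data with exactly zero strain have infinite relative entropy and are not covered by Theorem~\ref{density}.

Three questions remain open. (1) Is $\mathcal E_k$ non-monotone in $\alpha$, and does this account for that window? (2) How does $\nu_k$ decay as $k\to\infty$ at a fixed temperature? (3) Can the cost stay bounded in two or more dimensions, where a plane SW has infinite energy?

\end{document}
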